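\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bfm}{\boldsymbol m}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
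\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}

\title{Tate classes from Yoshida lifts: short proofs of Sweeting's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoshida lifts give rise to Tate classes on the product of the Shimura varieties for $\GSp_4$ and $\GL_2$ over a totally real field. Sweeting proved that a natural special cycle detects these classes exactly when the lift is generic, and that in the non-generic case they come from Hodge classes. We give short proofs of both theorems, in all the weights she treats. The first follows from one Fourier coefficient of a theta lift and an argument with $K$-types, with no Siegel--Weil formula and no zeta integrals. The second follows from one explicit closed differential form, with no use of Arthur's classification or of intersection cohomology.
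\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a totally real field $F$, with degree $d$, Galois closure $F^c$ and adele ring $\A$. Write $\Sh_n$ for the tower of Shimura varieties attached to $\Res_{F/\Q}\GSp_{2n}$. Choose an integer $w$ and a weight $\bfm=(m_v)_{v|\infty}$ with $m_v\geq 2$ and $m_v\equiv w \pmod 2$. If $W_n$ is the standard representation of $\GSp_{2n}$ and $\nu$ is the similitude character, then
\[
V_n=\bigotimes_{v|\infty}\left(\Sym^{m_v-2}W_n\otimes\nu^{-(m_v-2+w)/2}\right)
\]
defines a local system on $\Sh_n$. It is trivial when all $m_v=2$ and $w=0$.

Let $\pi_1,\pi_2$ be cuspidal automorphic representations of $\GL_2(\A)$ of weights $\bfm+2$ and $\bfm$, with a common central character that is $t\mapsto t^w$ at every real place. Their endoscopic packet on $\GSp_4$ consists of the Yoshida lifts $\Pi_S=\Pi_S(\pi_1,\pi_2)$. Here $S$ runs over the sets, of even cardinality, of places where both $\pi_i$ are discrete series, and only $\Pi_\emptyset$ is generic. The finite part $\Pi_f$ of $\Pi_S$ depends only on the set $S_f$ of finite places in $S$. We take cohomology with coefficients in a number field $E\subset\C$ over which the $V_n$ and the finite parts of the representations in question are defined. The isotypic parts then factor as
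\[
H_c^{3d}(\Sh_2,V_2)[\Pi_f]=\Pi_f\otimes M(\Pi_f),\qquad
H^{d}(\Sh_1,V_1)[\pi_{2,f}]=\pi_{2,f}\otimes M(\pi_{2,f}).
\]
When $|S_f|$ is even, the conjectures of Kottwitz and Tate predict an algebraic correspondence that maps $M(\Pi_f)(d)$ onto $M(\pi_{2,f})$.

Let $H=\GL_2\times_{\Gm}\GL_2$, with its standard embedding $\iota$ into $\GSp_4$ and its first projection $\pr$ onto $\GL_2$. There is a unique $H$-invariant line in $V_2^\vee\boxtimes V_1$, so the Shimura variety $\Sh(H)$ defines a cycle class $[\mathcal Z]$ on $\Sh_2\times\Sh_1$ with these coefficients. We reprove the two main theorems of Sweeting \cite{Sw}.

\begin{theo}\label{thm:A}
Let $\pi$ be a cuspidal representation of $\GL_2(\A)$ of weight $\bfm$, whose central character is $t\mapsto t^w$ at every real place. The map
\[
[\mathcal Z]_*:H_c^{3d}(\Sh_2,V_2)(d)[\Pi_f]\longrightarrow H^d(\Sh_1,V_1)[\pi_f]
\]
vanishes unless $S_f=\emptyset$ and $\pi=\pi_2$. In that case it equals $\Lambda\otimes s$, where $\Lambda:\Pi_f\to\pi_{2,f}$ is nonzero and $s:M(\Pi_f)(d)\to M(\pi_{2,f})$ is surjective.
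\end{theo}

\begin{theo}\label{thm:B}
Suppose that $|S_f|$ is even and nonzero. There is a Hodge class
\[
\xi\in H^{4d}(\Sh_2\times\Sh_1,V_2^\vee\boxtimes V_1)(2d)[\Pi_f^\vee\boxtimes\pi_{2,f}]
\]
with the following properties.
\begin{enumerate}
\item Its $\lambda$-adic realization is fixed by $\Gal(\overline\Q/F^c)$ for every finite place $\lambda$ of $E$.
\item The induced map $\xi_*:H_c^{3d}(\Sh_2,V_2)(d)[\Pi_f]\to H^d(\Sh_1,V_1)[\pi_{2,f}]$ equals $\Lambda\otimes s$, with $\Lambda$ nonzero and $s$ surjective.
\end{enumerate}
\end{theo}

\begin{rmk*}
In both theorems it follows that the image generates the target as a $\GL_2(\A_f)$-module. The statements are those for general weights in \cite[\S7.2, \S10.2]{Sw}. On the way to Theorem \ref{thm:A}, Sweeting also evaluates a period as an Euler product. We do not need that formula and do not reprove it.
\end{rmk*}

\subsection*{Overview of the proofs}
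As in \cite{Sw}, the starting point is the theorem of Roberts and Weissauer that $\Pi_S$ is a nonzero theta lift from $\GSO(B)$, where $B$ is the quaternion algebra ramified at $S$.

\subsubsection*{Proof of Theorem \ref{thm:A}}
Whatever $S$ may be, we lift $\Pi_S$ to the \emph{split} group $\GSO(M_2)$. A Fourier coefficient of this lift unfolds at once to the $H$-period. So the period is nonzero exactly when $\Pi_S$ comes from the split group. The relations among the lowest $K$-types then show that any nonzero $H$-invariant functional is nonzero on a cohomological vector. These two steps replace the regularized Siegel--Weil identity, the Rankin--Selberg integrals and the archimedean zeta integrals of \cite[\S\S6--7]{Sw}.

\subsubsection*{Proof of Theorem \ref{thm:B}}
We keep Sweeting's idea of restricting a theta lift from $\GSp_6$ to $\GSp_4\times\GL_2$. At infinity we use the Kudla--Millson form. It is a determinant, so it is visibly closed and its restriction can be read off. The lift thus has a class in ordinary cohomology, and we need not know that it is square-integrable. A short Jacquet module calculation gives its Hecke eigenvalues, and the congruence relation gives Galois invariance after restriction. The Hodge type follows \emph{from} the Galois invariance, by the de Rham comparison theorem. This standard theorem is the one substantial input that is not used in \cite{Sw}. In exchange we need neither Arthur's classification, nor the Adams--Johnson packets and their cohomology, nor Zucker's conjecture, nor archimedean Howe duality.

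\subsection*{Comparison with previous work}
The closest work is \cite{Sw}. In the proof of Theorem \ref{thm:B}, the lift of $\varrho\boxtimes 1$ to $\GSp_6$, the seesaw, the choice of $\varrho$ from a product of two modular forms, and the use of the congruence relation are all due to Sweeting. A similar strategy was used earlier by Ichino and Prasanna \cite{IP} for the Jacquet--Langlands correspondence. The symmetry among the signs in \S\ref{ss:proofA} is also taken from \cite{Sw}.

For $F=\Q$ and generic representations, the cycle was treated by Lemma \cite{Le} through Novodvorsky's integral. That integral gives another route to the period criterion of \S\ref{s:period}; see also \cite[\S3.2]{GOR}. Our unfolding is of a classical kind, for which see \cite{GRS}. The cocycle in \S\ref{ss:cocycle} is that of Kudla and Millson \cite{KM}, with coefficients as in Funke--Millson \cite{FM}. For split $B$, Kudla--Millson theory has been applied on products of Siegel varieties and modular curves in \cite{GLS,GGI}, to prove the modularity of special cycles. Lemma \ref{lem:harmonic} is an elementary case of Howe's theory of harmonics \cite{Ho}, and Lemma \ref{lem:satake} uses Kudla's filtration by rank \cite{Ku}.

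\subsection*{Organization of the paper}
Section \ref{s:prelim} collects the background on Yoshida lifts. Theorem \ref{thm:A} is proved in \S\S\ref{s:period}--\ref{s:A}. Theorem \ref{thm:B} is proved in \S\S\ref{s:form}--\ref{s:B}, which do not depend on those two sections.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
\subsubsection{}
Write $G_n=\GSp_{2n}$ and $[G]=G(F)\backslash G(\A)$, and fix a nontrivial character $\psi$ of $F\backslash\A$. The symplectic space $W_n$ is the orthogonal sum of $n$ planes with symplectic bases $(e_{2i-1},e_{2i})$. Thus $W_2=W_1\oplus W_1$ and $W_3=W_2\oplus W_1$. Automorphic representations consist of smooth vectors. A nonzero continuous functional remains nonzero on the $K$-finite vectors, and we use this without comment.

\subsubsection{}
When working at one real place $v$ we write $m=m_v$ and $k=m-2$. The standard complex structure gives $W_{n,\C}=W^+\oplus W^-$, with bases $e_i^\pm$ such that $e_i^\pm$ lies in the $i$th plane. The group $U(n)$ acts on $W^+$ by the standard representation and on $W^-$ by its dual. We have $\mathfrak{sp}_{2n,\C}=\mathfrak k\oplus\fp$ and $\fp=\fp^+\oplus\fp^-$, where $\fp^\pm=\Sym^2W^\pm$ consists of the symmetric maps $W^\mp\to W^\pm$.

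A differential form on $\Sh_n(\C)$ with values in $V$ is a map $\wedge^*(\bigoplus_{v|\infty}\fp)\otimes V^\vee\to C^\infty([G_n])$ that is equivariant for $\prod_{v|\infty}\R_{>0}U(n)$. In particular, forms can be decomposed by type at each real place separately. Rapidly decreasing closed forms define compactly supported classes, and their cup products with closed forms of moderate growth are computed by integration \cite{Bo}. Integrals over Shimura varieties are normalized by Haar measures, so that they do not depend on the level.

\subsection{Theta lifts}
\subsubsection{}
Let $B$ be a totally indefinite quaternion algebra over $F$, viewed as a quadratic space. The group $\GSO(B)=(B^\times\times B^\times)/\Gm$ acts on it by $(h_1,h_2)x=h_1x\overline h_2$. Put
\[
R_n=\{(g,h)\in G_n\times\GSO(B):\nu(g)=\nu(h)\}.
\]
Let $\omega_n$ be the Weil representation of $R_n(\A)$, normalized as in \cite{Ro96}, and let $\theta_\phi$ be the theta kernel of $\phi\in\omega_n$. The theta lifts in the two directions are
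\[
\theta_\phi(f)(g)=\int_{[\SO(B)]}\theta_\phi(g,h'h)f(h'h)\,dh',\qquad
\theta_\phi(\beta)(h)=\int_{[\Sp_{2n}]}\theta_\phi(g'g,h)\beta(g'g)\,dg',
\]
where $(g,h)\in R_n(\A)$. They converge for cusp forms, and the first converges for every $f$ if $B$ is a division algebra. They produce automorphic forms and preserve central characters. By Fubini's theorem they are adjoint for the bilinear Petersson pairings. We write $\Theta_n(\sigma)$ for the span of the $\theta_\phi(f)$ with $f\in\sigma$. The decomposition $W_3=W_2\oplus W_1$ gives $\omega_3=\omega_2\otimes\omega_1$, and the theta kernels multiply.

\subsubsection{}
If $B$ is split, locally or globally, a partial Fourier transform realizes $\omega_n$ on Schwartz functions of $x=(x_1,x_2)\in W_n^2$. Put $q(x)=\langle x_1,x_2\rangle$, $n(u)=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ and $t=\nu(g)/\det h$. In this model
\begin{equation}\label{eq:mixed}
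\begin{split}
\omega_n\bigl(1,(n(u),1)\bigr)\phi(x)&=\psi(uq(x))\,\phi(x),\\
\omega_n\bigl(g,(\diag(1,t),h)\bigr)\phi(x)&=|t|^{-n}\phi(g^{-1}xh),
\end{split}
\end{equation}
and the theta kernel is given by summation over $W_n(F)^2$.

\begin{thm}[Roberts, Weissauer, Shimizu]\label{thm:yoshida}
Let $\sigma_1,\sigma_2$ be cuspidal representations of $\GL_2(\A)$ with the same central character. Suppose they have Jacquet--Langlands transfers $\sigma_i^B$ to $B^\times$.
\begin{enumerate}
\item If $\sigma_1\not\simeq\sigma_2$, the representations $\Pi_S(\sigma_1,\sigma_2)$ with $|S|$ even are cuspidal and pairwise non-isomorphic. They have multiplicity one and exhaust a near equivalence class of cuspidal representations. If $S$ is the ramification set of $B$, then $\Theta_2(\sigma_1^B\boxtimes\sigma_2^B)=\Pi_S(\sigma_1,\sigma_2)$.
\item If a cuspidal representation $\Pi$ pairs nontrivially with $\Theta_2(\sigma_1^B\boxtimes\sigma_2^B)$, then the spin Satake parameters of $\Pi^\vee$ are those of $\sigma_1\boxplus\sigma_2$ at almost all places. Here $\sigma_1\simeq\sigma_2$ is allowed.
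\item $\Theta_1(\sigma_1^B\boxtimes\sigma_1^B)=\sigma_1$.
\end{enumerate}
\end{thm}

For (1), see \cite{Ro01} and \cite[Theorem 5.2, Corollary 5.5]{We}. Part (2) is the unramified theta correspondence \cite{GT}, and (3) is \cite{Shi}. Twisting by the inverse of the central character shows that $\Pi_S(\sigma_1,\sigma_2)^\vee=\Pi_S(\sigma_1^\vee,\sigma_2^\vee)$.

\subsection{The cohomology classes of a Yoshida lift}
\subsubsection{}\label{sss:ds}
Fix a real place $v$. The restriction of $\pi_{2,v}$, or of its dual, to $\SL_2(\R)$ is a sum of discrete series $D_1=D_1^+\oplus D_1^-$. Their minimal $K$-types $\tau_1^\pm$ have weights $\pm m$. If $v\notin S$, the restriction of $\Pi_{S,v}$ to $\Sp_4(\R)$ is a sum of generic discrete series $D_2=D_2^+\oplus D_2^-$. Their minimal $K$-types $\tau_2^+=(m+1,-1)$ and $\tau_2^-=(1,-m-1)$ occur once. By Blattner's formula \cite{HS}, the highest weights of the $K$-types of $D_2^+$ lie in
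\begin{equation}\label{eq:cone}
(m+1,-1)+\Z_{\geq0}(2,0)+\Z_{\geq0}(1,1)+\Z_{\geq0}(0,-2).
\end{equation}
The $K$-types of $D_2^-$ are the duals of these. Conjugation by $\delta_v=\diag(1,-1,\dots,1,-1)\in G_n(F_v)$ exchanges $D_n^+$ and $D_n^-$.

By \cite[II.3, II.5]{BW}, the $(\mathfrak g,K)$-complex of $D_n^\pm\otimes\Sym^kW_n$ is one-dimensional. Let $c_n^\pm$ be a generator. Then $c_1^+$ has type $(1,0)$, $c_2^+$ has type $(2,1)$, and the $c_n^-$ have the conjugate types. Explicitly, we project $\Sym^kW_n$ onto $\Sym^kW^+$ and take
\begin{equation}\label{eq:cocycles}
c_1^+:\fp^+\otimes\Sym^kW^+\xrightarrow{\ \sim\ }\tau_1^+,\qquad
c_2^+:\wedge^2\fp^+\otimes\fp^-\otimes\Sym^kW^+\longrightarrow\tau_2^+.
\end{equation}
As $SU(2)$-modules, the four spaces in the second map are the binary forms of degrees $2$, $2$, $k$ and $k+4$. Multiplication of forms is a nonzero $U(2)$-map, so it is $c_2^+$ up to a scalar. In particular, \emph{$c_2^+$ kills no nonzero pure tensor in \eqref{eq:cocycles}}. The same holds with all signs reversed.

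If $v\in S$, then $\Pi_{S,v}$ is a holomorphic discrete series, and its cohomology has types $(3,0)$ and $(0,3)$.

\begin{lemma}\label{lem:cusp}
On the generalized eigenspace for the unramified Hecke eigenvalues of $\Pi_f$, the maps $H^*_{\rm cusp}\to H^*_c\to H^*$ for $(\Sh_2,V_{2,\C})$ are isomorphisms. The same holds for cuspidal representations of $\GL_2$, and for the duals.
\end{lemma}

\begin{proof}
Consider a representation of $\GSp_4(\A)$ induced from a cuspidal representation of a proper Levi subgroup. Its spin parameters are those of an isobaric sum that either contains a character or has the form $\sigma\boxplus(\sigma\otimes\chi)$. Since $\pi_1$ and $\pi_2$ have different weights, \cite{JS} shows that these are not the parameters of $\pi_1\boxplus\pi_2$. Likewise, a cuspidal representation of $\GL_2$ does not have Eisenstein eigenvalues. The decomposition of cohomology by cuspidal support \cite{Fr,FS} therefore gives $H^*_{\rm cusp}=H^*$ on our eigenspaces. This also applies to the duals, so Poincar\'e duality gives the assertion for $H_c^*$.
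\end{proof}

\subsubsection{}\label{sss:basis}
It follows that the isotypic parts in the introduction are direct summands, cut out at each level by Hecke operators. For signs $\epsilon=(\epsilon_v)_{v|\infty}$, put $c_n^\epsilon=\bigotimes_vc_n^{\epsilon_v}$. By multiplicity one,
\[
M(\pi_{2,f})_\C=\bigoplus_\epsilon\C c_1^\epsilon,\qquad M(\Pi_f)_\C=\bigoplus_SM_S,
\]
where $S$ runs over the even sets with finite part $S_f$, and $M_S$ is the contribution of $\Pi_S$. If $S=S_f$, then $M_S=\bigoplus_\epsilon\C c_2^\epsilon$. Right translation by $\delta_v$ carries the line $\C c_n^\epsilon$ to the line with $\epsilon_v$ reversed. The space $M(\pi_{2,f}^\vee)_\C$, formed with $V_1^\vee$, also has a basis $c_1^\epsilon$, and Poincar\'e duality pairs $c_1^\epsilon$ with $c_1^{-\epsilon}$ only.

\section{The period as a Fourier coefficient}\label{s:period}

\subsection{A criterion for nonvanishing}
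\subsubsection{}
Let $\pi$ be a cuspidal representation of $\GL_2(\A)$ with the same central character as the $\pi_i$. For $\beta\in\Pi_S$ and $\gamma\in\pi^\vee$, the period over $[H/\Gm]$ is
\[
\cP(\beta,\gamma)=\int_{[\PGL_2]}\int_{[\SL_2]}\beta(\iota(h,h'h))\,\gamma(h)\,dh'\,dh.
\]
It is invariant under $H(\A)$. In this section $S$ may contain real places.

\begin{prop}\label{prop:period}
The functional $\cP$ is nonzero if and only if $S=\emptyset$ and $\pi\in\{\pi_1,\pi_2\}$.
\end{prop}

\begin{proof}
Take $B=M_2(F)$. As $\phi$, $\beta$ and $\gamma$ vary, the functions
\[
f(h_1)=\int_{[\PGL_2]}\theta_\phi(\beta)(h_1,h)\,\gamma(h)\,dh
\]
span a translation-invariant space $\mathcal E$ of functions on $[\GL_2]$. Put $\tilde h=\iota(h,h)$. By \eqref{eq:mixed}, the Fourier coefficient of $u\mapsto\theta_\phi(\beta)(n(u),h)$ with index $a\in F$ is
\begin{equation}\label{eq:fourier}
\int_{[\Sp_4]}\ \sum_{x\in W_2(F)^2,\ q(x)=a}\phi(\tilde h^{-1}g^{-1}xh)\,\beta(g\tilde h)\,dg.
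\end{equation}
Since $\beta$ is rapidly decreasing, we may unfold this over the $\Sp_4(F)$-orbits.

Suppose $a=0$. Then $x_1$ and $x_2$ span an isotropic subspace. The stabilizer of $x$ either is $\Sp_4$ or contains, as a normal subgroup, the unipotent radical of a proper parabolic. A cusp form has integral zero over such a stabilizer. Thus $\mathcal E$ is cuspidal.

Suppose $a=1$. There is a single orbit, represented by $x_0=(e_1,e_2)$, with stabilizer $1\times\SL_2$. We have $\tilde hx_0=x_0h$. Unfold \eqref{eq:fourier}, substitute $g\mapsto\tilde hg\tilde h^{-1}$, and integrate against $\gamma$. This gives
\begin{equation}\label{eq:unfold}
\int_{F\backslash\A}f(n(u))\psi(-u)\,du=\int_{\SL_2(\A)\backslash\Sp_4(\A)}\phi(g^{-1}x_0)\,\cP(g\beta,\gamma)\,dg.
\end{equation}
The domain on the right is the set of adelic points of the closed quadric $q=1$, and $\cP(g\beta,\gamma)$ is bounded and continuous on it. If $\cP(\beta,\gamma)\neq0$, the right side is nonzero for a bump function $\phi$ at $x_0$. If $\cP=0$, then all Whittaker functions of the cuspidal space $\mathcal E$ vanish. Hence $\cP\neq0$ if and only if $\mathcal E\neq0$.

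Now $\mathcal E\neq0$ if and only if $\mathcal E$ pairs nontrivially with $\sigma^\vee$ for some cuspidal $\sigma$. By adjointness, this means that $\Pi_S$ pairs nontrivially with $\Theta_2(\sigma^\vee\boxtimes\pi^\vee)$. Theorem \ref{thm:yoshida}(2) and \cite{JS} then force $\{\sigma,\pi\}=\{\pi_1,\pi_2\}$. For this pair the lift is $\Pi_\emptyset^\vee$, by Theorem \ref{thm:yoshida}(1), and it pairs nontrivially with $\Pi_S$ exactly when $S=\emptyset$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}: the special cycle}\label{s:A}

\subsection{The archimedean test vector}
\subsubsection{}
Fix a real place, and let $\fh=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\subset\mathfrak{sp}_{4,\C}$ act on $D_1$ through its first factor. Write $X_{i,j}\in\fp$ for a root vector of weight $(i,j)$. The vectors $X_{\pm2,0}$ and $X_{0,\pm2}$ span $\fp\cap\fh$, and the other two are $X_{1,1}$ and $X_{-1,-1}$. Choose nonzero vectors $x^\pm\in\tau_2^\pm$ of weight $(\pm m,0)$ and $y^\pm\in\tau_1^\pm$.

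\begin{lemma}\label{lem:test}
A nonzero $\fh$-invariant functional on $D_2\otimes D_1$ is nonzero on $x^+\otimes y^-$ or on $x^-\otimes y^+$.
\end{lemma}

\begin{proof}
The module $D_1$ is self-dual. By symmetry, it is therefore enough to show that an $\fh$-map $T:D_2^+\to D_1$ with $T(x^+)=0$ is zero. Such a map kills every vector of weight $(i,j)$ with $j\neq0$. So it kills $\tau=\tau_2^+$.

View $\fp^\pm$ as binary quadratic forms and $\tau$ as binary forms of degree $r=m+2$. Take the root vectors to be the monomials, and let $v_0,\dots,v_r\in\tau$ be the monomials, with $v_i$ of weight $(m+1-i,i-1)$. By \eqref{eq:cone}, the $K$-types $(m,-2)$, $(m-1,-1)$ and $(m+1,1)$ do not occur in $D_2^+$. So the action map on $\fp^-\otimes\tau$ factors through multiplication of forms, and the action map on $\fp^+\otimes\tau$ kills the summand of degree $r-2$. Explicitly,
\begin{equation}\label{eq:relations}
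\begin{gathered}
X_{-1,-1}v_i=X_{0,-2}v_{i+1}\quad(i<r),\qquad X_{-1,-1}v_i=X_{-2,0}v_{i-1}\quad(i>0),\\
2X_{1,1}v_i=X_{2,0}v_{i+1}+X_{0,2}v_{i-1}\quad(0<i<r).
\end{gathered}
\end{equation}

The spaces $A_j=\sum_{i\leq j}\fp^i\tau$ exhaust $D_2^+$. Suppose that $j\geq1$ and $T(A_{j-1})=0$. Then $T$ also kills $\fh A_{j-1}$. The factors in a product of $j$ root vectors applied to $\tau$ can be reordered modulo $A_{j-1}$. So by \eqref{eq:relations}, $A_j$ is spanned modulo $A_{j-1}+\fh A_{j-1}$ by $X_{1,1}^jv_0$ and $X_{1,1}^jv_r$. The second coordinates of their weights are $j-1$ and $j+m+1$. To complete the induction, it thus remains only to show that $T$ kills $u=X_{1,1}v_0$.

Modulo $\tau$, the relations \eqref{eq:relations} give
\[
X_{-2,0}u\equiv X_{1,1}X_{-2,0}v_0=X_{1,1}X_{0,-2}v_2\equiv X_{0,-2}X_{1,1}v_2.
\]
Since $X_{0,-2}$ acts by zero on $D_1$, we get $X_{-2,0}T(u)=0$. But $T(u)$ has weight $m+2$, and the lowering operator of $D_1$ is injective in that weight. Hence $T(u)=0$.
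\end{proof}

\subsection{The map on cohomology}\label{ss:proofA}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The assertions can be checked after extending scalars to $\C$. By Poincar\'e duality, $[\mathcal Z]_*$ is determined by the pairing
\[
\langle[\mathcal Z]_*x,y\rangle=\int_{\Sh(H)}\iota^*x\cup\pr^*y,\qquad y\in H^d_c(\Sh_1,V_1^\vee)[\pi_f^\vee].
\]
Here the coefficients are contracted using the inclusion $V_1^\vee\subset V_2^\vee$ that comes from the first plane. The pairing is invariant under the center, so we may assume that $\pi$ has the same central character as the $\pi_i$. For $x\in\Pi_f\otimes M_S$, the integral is the value of $\cP$ on an element of $\Pi_S\otimes\pi^\vee$. Since $\pi$ has weight $\bfm$, Proposition \ref{prop:period} shows that it vanishes unless $S=\emptyset$ and $\pi=\pi_2$. This proves the first assertion. It also shows that only $M_\emptyset$ contributes when $S_f=\emptyset$ and $\pi=\pi_2$, as we now assume.

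A top form on $\Sh(H)$ has type $(2,2)$ at each real place. So $c_2^\epsilon$ can pair only with $c_1^{-\epsilon}$. Let $\Lambda_\epsilon$ be the resulting functional on $\Pi_f\otimes\pi_{2,f}^\vee$. At a place with $\epsilon_v=+$, the value of $\iota^*c_2^+\wedge\pr^*c_1^-$ on $\wedge^4(\fp\cap\fh)$ is, up to a nonzero scalar,
\[
c_2^+\bigl((X_{2,0}\wedge X_{0,2})\otimes X_{0,-2}\otimes(e_1^+)^k\bigr)\otimes y^-.
\]
The argument of $c_2^+$ is a nonzero pure tensor of weight $(m,0)$. By \S\ref{sss:ds}, the displayed vector is therefore a nonzero multiple of $x^+\otimes y^-$. The other sign is symmetric. So, up to a nonzero scalar,
\[
\Lambda_\epsilon(\beta_f\otimes\gamma_f)=\cP\Bigl(\beta_f\otimes\bigotimes_{v|\infty}x^{\epsilon_v},\ \gamma_f\otimes\bigotimes_{v|\infty}y^{-\epsilon_v}\Bigr).
\]

By Proposition \ref{prop:period}, $\cP$ is nonzero on some pure tensor. Applying Lemma \ref{lem:test} at the real places one at a time, we find that some $\Lambda_\epsilon$ is nonzero. Each $\delta_v$ lies in $H(F_v)$, so translation by $\delta_v$ preserves the pairing up to sign. By \S\ref{sss:basis}, the $\Lambda_\epsilon$ are therefore all nonzero multiples of one another. Thus $[\mathcal Z]_*=\Lambda\otimes s$, with $\Lambda\neq0$ and $s(c_2^\epsilon)\in\C^\times c_1^\epsilon$ for every $\epsilon$. In particular, $s$ is surjective.
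\end{proof}

\section{A closed theta form on $\GSp_6$}\label{s:form}

From now on $S=S_f$ is nonempty and of even cardinality, and $B$ is the division algebra ramified at $S$. Put $\widetilde V=V_3^\vee\otimes V_3$, which has trivial central character. The projections of $W_3=W_2\oplus W_1$ onto its two summands give a map $\widetilde V\to V_2^\vee\boxtimes V_1$, equivariant for $G_2\times_{\Gm}G_1$. Restriction to this subgroup will always include this map on coefficients.

\subsection{The Fock model}
\subsubsection{}\label{sss:fock}
Fix a real place. Then $B_v=U'\otimes U$, where $U'$ and $U$ are the standard representations of the first and second copies of $\SL_2(\R)$. Let $u^\pm\in U_\C$ have weight $\pm1$ under $\SO(2)$. The quadratic space $\mathbb V=W_n\otimes U$ has signature $(2n,2n)$. It is the sum of two definite subspaces $\mathbb V_\pm$, whose complexifications consist of the vectors
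\[
z_+=\sum_i\bigl(a_i\,e_i^-\otimes u^++b_i\,e_i^+\otimes u^-\bigr),\qquad
z_-=\sum_i\bigl(a_i'\,e_i^-\otimes u^-+b_i'\,e_i^+\otimes u^+\bigr).
\]
We use the Fock model for the pair $\mathrm O(\mathbb V)\times\SL(U')$, as in \cite[\S7]{KM}. It identifies the $K$-finite vectors of $\omega_{n,v}$ with the polynomial ring $\cF_n=\C[a_i,b_i,a_i',b_i']$, compatibly with $\cF_3=\cF_2\otimes\cF_1$. Let $\fp_U$ be the noncompact part of $\mathfrak{sl}(U)_\C$. We need two standard properties.
\begin{enumerate}
\item The group $U(n)$ and the second $\SO(2)$ act by linear substitution. The first $\SO(2)$, suitably oriented, acts with weight equal to the degree in $z_+$ minus the degree in $z_-$. Thus $a,a'$ transform by the standard representation of $U(n)$, and $b,b'$ by its dual. The weights of $a,b,a',b'$ under $\SO(2)^2$ are $(1,-1)$, $(1,1)$, $(-1,1)$, $(-1,-1)$.
\item An element $X\in\fp\oplus\fp_U$ acts as multiplication by a fixed nonzero multiple of the inner product $(Xz_+,z_-)$, plus a linear combination of mixed second derivatives $\partial^2/\partial z_+\partial z_-$.
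\end{enumerate}

Let $\cF_n^{r,s}$ be the space of polynomials in $a,b$ alone of bidegree $(r,s)$. Put
\[
\mathcal H_n^+=\cF_n^{n-1,\,m+n-1},\qquad\mathcal H_n^-=\cF_n^{m+n-1,\,n-1}.
\]
Then $\mathcal H_n^\pm$ lies in the subspace $\cF_n^\pm\subset\cF_n$ of $\SO(2)^2$-weight $(m+2n-2,\pm m)$.

\begin{lemma}\label{lem:harmonic}
Let $n=1$ or $2$. The space $(\mathcal H_n^\pm\otimes D_n)^{U(n)}$ is a line, say $\C t_n^\pm$. Every nonzero $\mathfrak{sp}_{2n}$-invariant functional on $\cF_n^\pm\otimes D_n$ is nonzero on $t_n^\pm$.
\end{lemma}

\begin{proof}
Take the sign $+$; the other is symmetric. The first assertion is clear for $n=1$. For $n=2$, the dual of $\mathcal H_2^+$ is $(m+1,-1)\oplus(m,0)$. By \eqref{eq:cone}, the first summand occurs once in $D_2$ and the second does not occur.

For the second assertion it suffices to show that $\mathcal H_n^+$ generates $\cF_n^+$ under $\mathfrak{sp}_{2n}$. Up to terms of lower degree, $\fp$ acts by multiplication by the quadrics $a_ia_j'+a_ja_i'$ and $b_ib_j'+b_jb_i'$. By induction on the degree, we need only show that a monomial in $\cF_n^+$ involving a primed variable lies in the ideal of these quadrics. For $n=1$, its weight forces it to be divisible by $a_1a_1'$ or $b_1b_1'$. For $n=2$, its weight forces it to be divisible by some $a_ia_ja_l'$ or $b_ib_jb_l'$. Modulo the ideal, these expressions are symmetric in $(i,j)$ and antisymmetric in $(j,l)$, so they vanish.
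\end{proof}

\subsection{The cocycle}\label{ss:cocycle}
\subsubsection{}
Take $n=3$. Define a polynomial map $P:\mathbb V_\C\to\Sym^kW_{3,\C}\otimes\Sym^kW_{3,\C}$ by
\[
P(x\otimes u^++y\otimes u^-)=(y\otimes x-x\otimes y)^k.
\]
Its target is the factor of $\widetilde V$ at $v$. It is $\Sp_6$-equivariant and $\SL(U)$-invariant. For $X_1,\dots,X_6\in\fp\oplus\fp_U$, put
\[
\varphi(X_1,\dots,X_6)=\det(X_1z_+,\dots,X_6z_+)\cdot P(z_+),
\]
where the determinant is taken in the six-dimensional space $\mathbb V_{-,\C}$. This is a relative Lie algebra cochain for $\Sp_6\times\SL(U)$, with values in $\cF_3\otimes\Sym^kW_3\otimes\Sym^kW_3$.

Let $\zeta_{ij}=\zeta_{ji}$ and $\overline\zeta_{ij}=\overline\zeta_{ji}$ be the matrix coordinates on $\fp^+$ and $\fp^-$. Let $\zeta,\overline\zeta$ be those on $\fp_U$. The coordinates of $X\mapsto Xz_+$ are then the one-forms
\[
\vartheta_i=\sum_ja_j\zeta_{ij}+b_i\zeta,\qquad\overline\vartheta_i=\sum_jb_j\overline\zeta_{ij}+a_i\overline\zeta,
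\]
and $\varphi=P(z_+)\bigwedge_{i=1}^3(\vartheta_i\wedge\overline\vartheta_i)$. Let $\Phi$ be the coefficient of $\zeta\wedge\overline\zeta$ in $\varphi$. It is a cochain for $\Sp_6$ of type $(2,2)$.

\begin{lemma}\label{lem:cocycle}
\begin{enumerate}
\item The cochain $\Phi$ is closed modulo $\mathfrak{sl}(U)\cF_3$.
\item After restriction to $\Sp_4\times\SL_2$, the form $\Phi\wedge c_2^\pm\wedge c_1^\mp$ is a nonzero multiple of $t_2^\pm\otimes t_1^\mp$ times the volume form.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $d\varphi=\sum_XX^*\wedge X\varphi$, where $X$ runs over a basis of $\fp\oplus\fp_U$ and acts on the values of $\varphi$. These values do not involve $z_-$. So $X$ acts on the Fock factor by a multiple of $(Xz_+,z_-)$. It acts on $P(z_+)$ by the derivative of $P$ in the direction $Xz_+$. Both expressions are linear in $Xz_+$. Hence every term of $d\varphi$ has a repeated factor $\vartheta_i$ or $\overline\vartheta_i$, and $d\varphi=0$. The coefficient of $\zeta\wedge\overline\zeta$ in this identity gives (1).

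(2) Take the upper signs. Restriction sets $\zeta_{i3}=\overline\zeta_{i3}=0$ for $i=1,2$. By \eqref{eq:cocycles}, only one component of $\Phi$ contributes. It has type $(1,2)$ on $\Sp_4$, type $(1,0)$ on $\SL_2$, and coefficients in $\Sym^kW^+\otimes\Sym^kW^-$. In this component $\vartheta_3\wedge\overline\vartheta_3$ must contribute $a_3^2\,\zeta_{33}\wedge\overline\zeta$. So, up to sign, the component is the product of
\begin{equation}\label{eq:component}
\Bigl(\sum_{j=1}^2a_j(b_1\zeta_{2j}-b_2\zeta_{1j})\Bigr)\wedge\Bigl(\sum_{j=1}^2b_j\overline\zeta_{1j}\Bigr)\wedge\Bigl(\sum_{j=1}^2b_j\overline\zeta_{2j}\Bigr)\otimes(b_1e_1^++b_2e_2^+)^k
\end{equation}
and $a_3^m\,\zeta_{33}\otimes(e_3^-)^k$. The wedge of the latter with $c_1^-$ gives a nonzero multiple of $t_1^-$. The expression \eqref{eq:component} is $U(2)$-invariant of bidegree $(1,m+1)$, so its wedge with $c_2^+$ gives a multiple of $t_2^+$. At the point $a=(0,1)$, $b=(1,0)$, it becomes $\zeta_{22}\wedge\overline\zeta_{11}\wedge\overline\zeta_{12}\otimes(e_1^+)^k$. There the wedge is the value of $c_2^+$ on a nonzero pure tensor, so the multiple is nonzero.
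\end{proof}

\subsubsection{}
Let $\alpha$ be an automorphic form on $PB^\times=B^\times/\Gm$. View it on $\GSO(B)$ as $(h_1,h_2)\mapsto\alpha(h_1)$. For $\phi_f\in\omega_{3,f}$, put
\[
\eta=\theta_{\phi_f\otimes\bigotimes_{v|\infty}\Phi_v}(\alpha).
\]
This is a $\widetilde V$-valued form of moderate growth on $\Sh_3(\C)$, of type $(2,2)$ at each real place. Since $\alpha$ does not depend on $h_2$, the map $\phi\mapsto\theta_\phi(\alpha)$ kills $\mathfrak{sl}(U)\cF_3$ at each real place. So $\eta$ is closed, by Lemma \ref{lem:cocycle}(1).

\subsection{Hecke eigenvalues}
\subsubsection{}
Suppose that $\alpha$ lies in an irreducible infinite-dimensional automorphic representation $\varrho$ of $PB^\times$. Let $v$ be a place with $F_v=\Q_p$, at which $B$, $\varrho$ and $\eta$ are unramified. Then $\varrho_v$ is unitary and generic. So $\varrho_v=\Ind(\mu,\mu^{-1})$ for an unramified character $\mu$ with
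\begin{equation}\label{eq:bound}
p^{-1/2}<|\mu(p)|<p^{1/2}.
\end{equation}

\begin{lemma}\label{lem:satake}
The form $\eta$ is a Hecke eigenvector at $v$. Its spin Satake parameters are $p^{-1},1,1,p$ and the four numbers $\mu(p)^{\pm1}p^{\pm1/2}$.
\end{lemma}

\begin{proof}
At $v$ the theta lift factors through the $G_3(F_v)$-module $\Omega=(\omega_{3,v}\otimes(\varrho_v\boxtimes1))_{\SO(B_v)}$. By \eqref{eq:mixed}, the coinvariants of $\omega_{3,v}$ under the $n(u)$ are the Schwartz functions on the cone $q=0$. Frobenius reciprocity therefore identifies $\Omega$ with the $\GL_2$-coinvariants of this Schwartz space, where $G_3\times\GL_2$ acts by
\[
((g,h)\phi)(x)=\chi\bigl(\det h/\nu(g)\bigr)\,\phi(g^{-1}xh),\qquad\chi=|\cdot|^{5/2}\mu.
\]
The exponent $5/2=3-1/2$ comes from \eqref{eq:mixed} and the modulus character.

Stratify the cone by the rank of $x$. The origin has no coinvariants, since $\chi\neq1$. The rank one stratum is fibred over $\mathbb P(W_3)$ with fibre $F_v^2\setminus\{0\}$. Its $\SL_2$-coinvariants are given by Lebesgue integration along the fibres, and $h$ acts on them by $\chi(\det h)|\det h|^{-1}$. This character is nontrivial by \eqref{eq:bound}. So $\Omega$ is a quotient of the coinvariants of the rank two stratum.

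That stratum is the frame bundle over the variety of isotropic planes. Let $Q\subset G_3$ be the stabilizer of one such plane, and let $A:Q\to\GL_2$ be the action on it. Integration over $\GL_2$ identifies the coinvariants with the unnormalized induction of $\chi(\det A/\nu)$ from $Q$. Since $\delta_Q=|\det A/\nu|^5$, this is the normalized induction of $\mu(\det A/\nu)$. It embeds in the principal series attached to the character
\[
\diag(t_1,\nu/t_1,t_2,\nu/t_2,t_3,\nu/t_3)\longmapsto\mu(t_1t_2/\nu)\,|t_1/t_2|^{-1/2}\,|t_3^2/\nu|^{-1/2}.
\]
The spin parameters are the eight values of this character at $\nu=p$ and $t_i\in\{1,p\}$. These are the numbers listed.
\end{proof}

\subsection{Nonvanishing}
\subsubsection{}\label{sss:Y}
Inside $\Res_{F/\Q}G_3$ and $\Res_{F/\Q}(G_2\times_{\Gm}G_1)$, consider the subgroups on which the similitude lies in $\mathbb G_{m,\Q}$. Let $\widetilde\Sh$ and $Y$ be their Shimura varieties. They are of PEL type and are defined over $\Q$. We pull $\eta$ back to $\widetilde\Sh$. At compatible neat levels there are morphisms
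\[
\widetilde\Sh\xleftarrow{\ i\ }Y\xrightarrow{\ j\ }\Sh_2\times\Sh_1,
\]
and $j$ is finite \'etale onto a union of components.

\begin{prop}\label{prop:nonzero}
For each $\epsilon$ there are $\varrho$, $\alpha\in\varrho$, $\phi_f$, $\beta_f\in\Pi_{f,\C}$ and $\gamma_f\in\pi^\vee_{2,f,\C}$ such that
\[
\int_Yi^*\eta\wedge j^*\bigl((\beta_f\otimes c_2^\epsilon)\boxtimes(\gamma_f\otimes c_1^{-\epsilon})\bigr)\neq0.
\]
\end{prop}

\begin{proof}
Take $\phi_f=\phi_2\otimes\phi_1$ with $\phi_n\in\omega_{n,f}$, and put $t_n^\epsilon=\bigotimes_vt_n^{\epsilon_v}$. Let $\Psi_2$ and $\Psi_1$ be the theta lifts to $\GSO(B)$ of
\[
\phi_2\otimes\beta_f\otimes t_2^\epsilon\in\omega_2\otimes\Pi_S
\qquad\text{and}\qquad
\phi_1\otimes\gamma_f\otimes t_1^{-\epsilon}\in\omega_1\otimes\pi_2^\vee.
\]
Integration over $Y$ is integration over $[\Sp_4\times\SL_2]$ and over the similitude $c\in\widehat\Z^\times$. Apply Lemma \ref{lem:cocycle}(2) and exchange the order of integration. This is allowed because $[\SO(B)]$ is compact and $\Pi_S,\pi_2^\vee$ are cuspidal. Up to a nonzero constant, our integral becomes
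\begin{equation}\label{eq:seesaw}
\int_{\widehat\Z^\times}\int_{[\SO(B)]}(\alpha\Psi_2\Psi_1)(hh_c)\,dh\,dc,\qquad\nu(h_c)=c.
\end{equation}

We claim that the span of the $\Psi_2$ contains every vector of weight $(\bfm+2,\epsilon\bfm)$ in $\sigma=\pi_1^B\boxtimes\pi_2^B$. By Theorem \ref{thm:yoshida}(1) and adjointness, the $R_2(\A)$-invariant form $\int\theta_\phi(\beta)f$ on $\omega_2\otimes\Pi_S\otimes\sigma^\vee$ is nonzero. Fix a nonzero $f\in\sigma^\vee$ of weight $-(\bfm+2,\epsilon\bfm)$. Since $f$ generates $\sigma^\vee$, the resulting functional on $\omega_2\otimes\Pi_S$ is still nonzero. At each real place it is $\mathfrak{sp}_4$-invariant and kills every weight space of $\cF_2$ except $\cF_2^{\epsilon_v}$. Lemma \ref{lem:harmonic}, applied one place at a time, shows that some $\Psi_2$ pairs nontrivially with $f$.

The span of the $\Psi_2$ is stable under $\GSO(B)(\A_f)$. By multiplicity one and strong multiplicity one for $B^\times$, it therefore meets $\sigma$ nontrivially. The weight space in question is an irreducible $\GSO(B)(\A_f)$-module, so the claim follows. The same argument, with Theorem \ref{thm:yoshida}(3), shows that the span of the $\Psi_1$ contains every vector of weight $(\bfm,-\epsilon\bfm)$ in $\pi_2^{B\vee}\boxtimes\pi_2^{B\vee}$.

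Now choose $f_1\in\pi_1^B$, $f_2\in\pi_2^B$ and $f_3\in\pi_2^{B\vee}$, of weights $\bfm+2$, $\epsilon\bfm$ and $\bfm$. Since $B^\times$ is dense in $(B\otimes_\Q\R)^\times$, we may translate each by a finite adele so that it is nonzero at the identity. By linearity, we may substitute
\[
\Psi_2=f_1\boxtimes f_2,\qquad\Psi_1=f_3\boxtimes\bigl(\overline{f_2}\,|\Nrd|^{-w}\bigr),\qquad\alpha=\overline{f_1f_3}
\]
in \eqref{eq:seesaw}. The integrand is then $|f_1f_3(h_1)|^2\,|f_2(h_2)|^2\,|\Nrd h_2|^{-w}$. It is nonnegative, and positive at the identity, so the integral is positive. Finally, $f_1f_3$ is a holomorphic form of weight $2\bfm+2$ with trivial central character. So $\alpha$ is a finite sum of vectors in irreducible infinite-dimensional representations $\varrho$, and one of them gives a nonzero integral.
\end{proof}

\section{Proof of Theorem \ref{thm:B}: Hodge classes}\label{s:B}

\subsection{Galois invariance and Hodge type}
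\subsubsection{}\label{sss:inputs}
We use two general theorems. Throughout, $\Frob_p$ denotes geometric Frobenius.
\begin{enumerate}
\item \emph{The congruence relation.} For almost all $p$ that split completely in $F$, the action of $\Frob_p$ on $H^*(\widetilde\Sh_{\overline\Q},\widetilde V\otimes_\Q\Q_\ell)$ satisfies the Hecke polynomial. The coefficients of this polynomial lie in the rational spherical Hecke algebra at $p$. On the pullback of an eigenform on $G_3(\A)$ with trivial central character, its roots are the products $p^{3d}\prod_{v|p}z_v$, where $z_v$ runs over the spin Satake parameters at $v$.

This is Wedhorn's theorem \cite{Wed} for PEL groups that are split at $p$. It is an identity of cycles on the space of $p$-isogenies, and these cycles act on ordinary cohomology with automorphic coefficients as in \cite[Chapter VII]{FC}.

\item \emph{The de Rham comparison theorem} \cite{DLLZ}. The $\ell$-adic cohomology of a Shimura variety with automorphic coefficients is de Rham at $\ell$. Its filtered module $D_{\rm dR}$ is the algebraic de Rham cohomology with the Hodge filtration. The identification is functorial in the coefficients, in morphisms of Shimura varieties, and in Hecke correspondences.
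\end{enumerate}

\subsubsection{}
Choose neat levels in \S\ref{sss:Y}, small enough to fix the data of Proposition \ref{prop:nonzero}. Let $e$ be the Hecke projector onto the $\Pi_f^\vee\boxtimes\pi_{2,f}$-isotypic part, and put
\[
r=e\circ j_*\circ i^*:H^{4d}(\widetilde\Sh,\widetilde V)\longrightarrow H^{4d}(\Sh_2\times\Sh_1,V_2^\vee\boxtimes V_1)[\Pi_f^\vee\boxtimes\pi_{2,f}].
\]
The coefficient system of the target is pure of weight zero. Indeed, the Hecke translates of $j$ cover $\Sh_2\times\Sh_1$, and on $Y$ the system is a weight zero summand of a Tate twist of the cohomology of an abelian scheme. By Lemma \ref{lem:cusp}, the target lies in the image of compactly supported cohomology. So it is pure of weight $4d$, both as a Hodge structure and, by \cite{De}, as a Galois representation.

\begin{prop}\label{prop:tate}
If $\alpha\in\varrho$, then $r[\eta]$ is a complex linear combination of $E$-rational classes that, after twisting by $(2d)$, are Hodge classes and are fixed by $\Gal(\overline\Q/F^c)$ in every $\lambda$-adic realization.
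\end{prop}

\begin{proof}
We may assume that $[\eta]\neq0$. Let $\mathbb T$ be the $\Q$-algebra of spherical Hecke operators for $\widetilde\Sh$ at the completely split primes outside a large finite set. By Lemma \ref{lem:satake}, $[\eta]$ is an eigenvector for $\mathbb T$. Its annihilator $I$ is thus a maximal ideal, whose residue field is a number field $L\subset\C$. The $E$-subspace
\[
N=H^{4d}(\widetilde\Sh,\widetilde V)[I]
\]
has $[\eta]$ in its complexification. We show that every element of $r(N)$ has the two required properties.

Fix $\ell$, and let $p$ be a large prime that splits completely in $F$. By Lemma \ref{lem:satake} and \eqref{eq:bound}, $p^{-1}$ occurs once among the spin parameters at each $v|p$, and the others have greater absolute value. So the Hecke polynomial modulo $I$ is $(X-p^{2d})Q(X)$, where $Q\in L[X]$ and all roots of $Q$ have absolute value greater than $p^{2d}$. Let $Q_0\in\Q[X]$ be the norm of $Q$. By the congruence relation,
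\[
(\Frob_p-p^{2d})\,Q_0(\Frob_p)=0\quad\text{on }N\otimes_\Q\Q_\ell.
\]
The same identity holds on $r(N)\otimes_\Q\Q_\ell$, because $r$ is Galois equivariant. Every root of $Q_0$ has a conjugate of absolute value greater than $p^{2d}$. By purity, $Q_0(\Frob_p)$ is therefore invertible on the target of $r$. Hence $\Frob_p=p^{2d}$ on $r(N)\otimes_\Q\Q_\ell$. The primes of $F^c$ above such $p$ have density one. By the Chebotarev density theorem, $\Gal(\overline\Q/F^c)$ acts trivially on $r(N)(2d)\otimes_\Q\Q_\ell$.

The space $N$ is a common kernel of Hecke operators. The map $r$ is composed of a pullback, a map of coefficients, a finite \'etale trace and a Hecke operator. So $r(N)$ is a Hodge substructure of the target. By \S\ref{sss:inputs}(2), its Hodge filtration jumps exactly at the Hodge--Tate weights of $r(N)\otimes_\Q\Q_\ell$. After twisting by $(2d)$, these weights are all zero. Thus $r(N)(2d)$ is of type $(0,0)$.
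\end{proof}

\subsection{Choice of the class}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\mathcal M=\Hom_E(M(\Pi_f)(d),M(\pi_{2,f}))$. The K\"unneth formula and Poincar\'e duality give
\[
H^{4d}(\Sh_2\times\Sh_1,V_2^\vee\boxtimes V_1)(2d)[\Pi_f^\vee\boxtimes\pi_{2,f}]=\Pi_f^\vee\otimes\pi_{2,f}\otimes\mathcal M.
\]
The Hodge structure and the Galois actions are carried by $\mathcal M$. Let $\mathcal T\subset\mathcal M$ be the $E$-subspace of Hodge classes that are fixed by $\Gal(\overline\Q/F^c)$ for every $\lambda$.

For each $\epsilon$, take the data of Proposition \ref{prop:nonzero} and contract $r[\eta]$ with $\beta_f\otimes\gamma_f$. By Proposition \ref{prop:tate}, the result is an element $s_\epsilon\in\mathcal T_\C$. Since $\eta$ has type $(2,2)$ at each real place, $s_\epsilon(c_2^{\epsilon'})\in\C c_1^{\epsilon'}$ for all $\epsilon'$. By the projection formula and Proposition \ref{prop:nonzero}, $s_\epsilon(c_2^\epsilon)\neq0$.

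A general linear combination of the $s_\epsilon$ therefore sends every $c_2^{\epsilon'}$ to a nonzero multiple of $c_1^{\epsilon'}$, and so is surjective. Surjectivity is a Zariski open condition, and $\mathcal T$ is Zariski dense in $\mathcal T_\C$. Hence $\mathcal T$ contains a surjection $s$. For any nonzero $\Lambda\in\Pi_f^\vee\otimes\pi_{2,f}$, the class $\xi=\Lambda\otimes s$ has the required properties.
\end{proof}

\end{document}
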